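# A short proof of the Veličković–Woodin theorem on the reals of inner models

Claude

*Autonomous unpublished manuscript*

## Introduction

The set $\mathbb R^M$ of reals of an inner model $M$ is Borel if it is countable, and also if $M$ contains every real. H. Friedman [Fr, problem 86] asked whether $\mathbb R^L$ can be Borel, or at least analytic, in any other situation. Veličković and Woodin [VW, Theorem 3] showed that it cannot, by proving a theorem about arbitrary inner models: if $\mathbb R^M$ is analytic and $\aleph_1^M$ is uncountable, then $M$ contains every real. We give a short and elementary proof of this theorem.

The original proof passes to a collapse extension of the universe and builds there a tree of generic filters for $Coll(\aleph_0,\aleph_1)$. It then applies an oscillation coloring to sequences of ordinals, and returns to $V$ by way of hyperarithmetic reducibility and Shoenfield absoluteness. The survey [FV] presents the same argument, and we know of no other proof of the general statement. For models of CH the theorem also follows from the result of Groszek and Slaman [GS] that such a model contains all reals if it contains a perfect set of reals. That route is not available in general, as an example in [VW, §3] shows.

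Our proof takes place in $V$ and uses no forcing. The main observation is that if the reals of $M$ are covered by countably many compact sets, then a Borel condition picks out the well-orderings among the linear orderings of $\omega$ in $M$. If $\mathbb R^M$ is also analytic, the classical boundedness lemma makes $\aleph_1^M$ countable. If there is no such cover, a direct construction codes any given real into three reals of $M$.

The division into these two cases comes from [VW, Theorem 2], which treats $M=L$ and excludes the first case by means of Jensen's Covering Theorem and a collapse. The coding result, Theorem 1 below, is not new in substance. It follows from the coloring of triples in [VW, Theorem 1] and the Hurewicz-type dichotomy of Kechris [Ke] and Saint Raymond [SR]. We prove it without either result, but we borrow the usual first step in the proof of the dichotomy, and the idea from [VW] of letting three reals take turns at being large. Letting one real indicate where another is to be read is a device found in [GS]. Using a dominating function to bring König's lemma to bear on well-foundedness is familiar in recursion theory (see for example [So]). The contribution here is to apply that device to $\mathbb R^M$, in Lemma 1, and to shorten the coding.

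In §1 we carry out the coding, and in §2 we prove the boundedness result and deduce the main theorem. We do not treat the regularity property of [VW, Lemma 1], which our proof bypasses, or the extensions to projective sets under large cardinal hypotheses.

We work in ZFC. An inner model is a transitive model of ZF containing all ordinals, and it need not satisfy choice. We identify $\mathbb R$ with $\omega^\omega$, and we code relations on $\omega$ by reals through a recursive pairing function. For $s\in\omega^{<\omega}$ let $N_s$ be the set of reals extending $s$. For a tree $T\subseteq\omega^{<\omega}$ let $[T]$ be its set of infinite branches. For a real $g$ let
$$K_g=\{x\in\mathbb R: x(n)\le g(n)\text{ for all }n\}.$$
A set is *$\sigma$-bounded* if it is covered by countably many sets $K_g$. Such sets are closed under subsets and countable unions.

We use two textbook facts about analytic sets (see [Je, Chapters 11 and 25]).

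**(A)** The nonempty analytic sets are the continuous images of $\mathbb R$. The intersection of an analytic set with a Borel set is analytic.

**(B)** (The boundedness lemma.) If $W$ is an analytic set of well-orderings of $\omega$, then the order types of the members of $W$ are bounded below $\omega_1$.

## 1. Coding reals by triples

Three reals and a starting position determine a sequence in $\{0,1,2\}^\omega$ as follows. Evaluate the three reals at the current position, record which of them is largest, and use that largest value as the next position. We show that the recorded sequence can be made to code any real.

**Theorem 1.** *Let $A\subseteq\mathbb R$ be analytic and not $\sigma$-bounded. Then every real is recursive in three elements of $A$.*

PROOF: Put $\bar x(n)=\max_{m\le n}x(m)$. The map $x\mapsto\bar x$ is continuous, and $\bar x$ is recursive in $x$ and pointwise at least $x$. Replacing $A$ by its image, we may therefore assume that the members of $A$ are nondecreasing.

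Fix a continuous map $F$ from $\mathbb R$ onto $A$, and let
$$T=\{s\in\omega^{<\omega}: F''N_s\text{ is not $\sigma$-bounded}\}.$$
Then $T$ is a tree containing $\emptyset$. For $s\in T$ let $A_s=F''([T]\cap N_s)$. The complement of $[T]$ is the union of the countably many $N_t$ with $t\notin T$, so its image under $F$ is $\sigma$-bounded. Hence $A_s$ is not $\sigma$-bounded, and in particular not empty, for every $s\in T$.

Say that $s\in T$ is *free at $n$* if $\{x(n):x\in A_s\}$ is infinite, and that $s$ *fixes the value $v$ at $n$* if this set is $\{v\}$. We note two properties.

1. Every $s\in T$ is free at all sufficiently large $n$. Indeed, $s$ is free at some $n$ because $A_s$ is contained in no $K_g$. It is then free at every larger integer because the members of $A_s$ are nondecreasing.

2. If $s\in T$, $x\in A_s$ and $n<\omega$, then some proper extension of $s$ in $T$ fixes the value $x(n)$ at $n$. Indeed, write $x=F(b)$ with $b\in[T]\cap N_s$. By continuity any long enough initial segment of $b$ will do.

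It suffices to code a given $r\in\{0,1\}^\omega$. Let
$$c=\langle 2,r(0),2,r(1),2,r(2),\ldots\rangle,$$
so that $c(k+1)\ne c(k)$ for all $k$. We choose integers $n_k$ and nodes $s^k_0,s^k_1,s^k_2\in T$ by recursion on $k$, keeping $s^k_{c(k)}$ free at $n_k$. To begin, let $s^0_0=s^0_1=s^0_2=\emptyset$ and obtain $n_0$ from 1.

At stage $k$, first consider the two indices $i\neq c(k)$. For each of them use 2 to extend $s^k_i$ properly to a node $s^{k+1}_i\in T$ which fixes some value at $n_k$. One of the two nodes just chosen is $s^{k+1}_{c(k+1)}$. Since $s^k_{c(k)}$ is free at $n_k$, by 2 it has proper extensions in $T$ fixing arbitrarily large values at $n_k$. Let $s^{k+1}_{c(k)}$ be such an extension, and let $n_{k+1}$ be the value it fixes at $n_k$. We choose this value larger than the two values already fixed at $n_k$ and, by 1, so large that $s^{k+1}_{c(k+1)}$ is free at $n_{k+1}$. This completes stage $k$.

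For $i<3$ let $x_i=F(\bigcup_k s^k_i)$. Then $x_i\in A_{s^k_i}\subseteq A$ for all $k$, and so
$$n_{k+1}=x_{c(k)}(n_k)>x_i(n_k)\qquad\text{for all $k$ and both $i\neq c(k)$.}$$
Thus $n_{k+1}$ is the largest of $x_0(n_k),x_1(n_k),x_2(n_k)$, and $c(k)$ is the unique index at which this maximum is attained. Starting from the integer $n_0$, we can therefore compute $c$, and hence $r$, from $x_0,x_1,x_2$. $\Box$

## 2. Main Theorem

It remains to see what happens when the reals of an inner model are $\sigma$-bounded.

**Lemma 1.** *Let $M$ be an inner model such that $\mathbb R^M$ is analytic and $\sigma$-bounded. Then $\aleph_1^M$ is countable.*

PROOF: Fix reals $g_j$, for $j<\omega$, with $\mathbb R^M\subseteq\bigcup_jK_{g_j}$. Let $B$ be the set of linear orderings of $\omega$ which have no infinite descending sequence in $\bigcup_jK_{g_j}$. By König's lemma, a linear ordering $R$ of $\omega$ belongs to $B$ if and only if

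> for every $j$ there is $l$ such that no sequence $s\in\omega^l$ with $s(n)\le g_j(n)$ for all $n<l$ is $R$-descending.

For fixed $j$ and $l$ this condition depends on only finitely much of $R$. Hence $B$ is Borel, and $W=B\cap\mathbb R^M$ is analytic.

Every $R\in W$ is a well-ordering. Indeed, $R$ belongs to $M$ and has no infinite descending sequence in $M$, so $M$ regards $R$ as a well-ordering. (This needs no choice, since the field of $R$ is $\omega$.) Thus $M$ contains an isomorphism of $R$ with an ordinal.

Conversely, every well-ordering of $\omega$ which lies in $M$ belongs to $W$. So every infinite ordinal below $\aleph_1^M$ is the order type of a member of $W$. By (B) we conclude that $\aleph_1^M<\omega_1$. $\Box$

**Theorem 2** (Veličković–Woodin). *Let $M$ be an inner model whose set of reals is analytic. Then $\aleph_1^M$ is countable or $\mathbb R\subseteq M$.*

PROOF: If $\mathbb R^M$ is $\sigma$-bounded, then $\aleph_1^M$ is countable by Lemma 1. Otherwise, by Theorem 1, every real is recursive in three reals of $M$ and therefore belongs to $M$. $\Box$

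Since $L$ satisfies CH, the answer to Friedman's question follows.

**Corollary 1.** *If $\mathbb R^L$ is analytic, then it is countable or equal to $\mathbb R$.* $\Box$
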